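\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assm}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\ii}{\mathrm i}
\newcommand{\E}{\mathbb E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}

\title{Deformed rectangular matrices of arbitrary rank:\\ optimal rates and applications in matrix denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

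\begin{abstract}
We study the sum of an arbitrary deterministic $M\times N$ matrix $S$ and a noise matrix with independent entries. No condition is placed on the rank, the norm or the singular value gaps of $S$. We show that each singular value of the sum, away from zero, lies within an explicit local scale of its classical location, up to a factor $N^\epsilon$. This scale never exceeds $N^{-1/2}$, and for Gaussian noise it is optimal for every signal and every such index. We also give rates for the singular vectors. For bounded rank we recover the singular value rates of Ding, and for growing rank we find the sharp order of the bias of the fixed rank formula.
\end{abstract}

\section{Introduction}

Many procedures in signal processing and statistics recover a matrix from a noisy copy by truncating or shrinking its singular value decomposition. Their accuracy depends on how the noise moves the singular values and vectors. The standard model is
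\begin{equation}\label{model}
\tilde S=S+X,
\end{equation}
where the signal $S$ is a deterministic real $M\times N$ matrix. After transposing and rescaling if necessary, we take $M\le N$ and put $y=M/N$.

\begin{assm}\label{ass}
The entries of $X$ are independent real random variables with $\E x_{ij}=0$, $\E x_{ij}^2=1/N$ and $\E|\sqrt N x_{ij}|^l\le C_l$ for every $l\in\mathbb N$.
\end{assm}

Write $S=\sum_{j\le M}d_ju_jv_j^*$ and $\tilde S=\sum_{j\le M}\sigma_j\tilde u_j\tilde v_j^*$, with singular values in decreasing order. Let $\mu_j=\sigma_j^2$ and $r=\operatorname{rank}S$. For fixed $r$ and $M\sim N$, the relevant quantities are $d_c=y^{1/4}$, $\lambda_+=(1+\sqrt y)^2$ and
\begin{equation}\label{pa}
p(d)=\frac{(d^2+1)(d^2+y)}{d^2},\qquad a_1(d)=\frac{d^4-y}{d^2(d^2+y)},\qquad a_2(d)=\frac{d^4-y}{d^2(d^2+1)}.
\end{equation}
A simple spike $d_i>d_c$ creates an outlier $\mu_i$ near $p(d_i)$, with squared left and right overlaps near $a_1(d_i)$ and $a_2(d_i)$ \cite{BGN}. Building on \cite{BKYY}, Ding \cite[Theorem 2.2]{Ding} proved that for $i\le r$, up to factors $N^\epsilon$,
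\begin{equation}\label{ding}
|\mu_i-p(d_i)|\lesssim\sqrt{\frac{d_i-d_c}{N}}\ \text{ if }d_i-d_c\gg N^{-1/3},\qquad |\mu_i-\lambda_+|\lesssim N^{-2/3}\ \text{ otherwise}.
\end{equation}
Theorem 2.3 of the same paper gives rates for the overlaps. Their limit laws were found in \cite{BDW}.

Several works allow $r$ to grow. For Hermitian models with invariant or log-Sobolev noise, Huang \cite{Hua} located outliers up to $O(\sqrt{r/N})$ when $r=o(N)$. Shmalo \cite{Shm} treated the model \eqref{model}. For independent entries and deterministic signal directions, he allows $r=o(N)$ under a log-Sobolev inequality and $r=O(\log N)$ under the usual anisotropic local law. In both papers the located spikes stay a fixed distance above the threshold.

For general $S$, the centering must come from the information-plus-noise law \cite{DS}. Exact separation across its macroscopic gaps is proved in \cite{LV,Cap}. Optimal rigidity is known at an edge where the signal spectrum has a regular square root profile \cite{DY}. For Hermitian models it is also known wherever the solution of the Dyson equation is bounded \cite{EHR}, a condition that fails at an outlier. The inequalities of \cite{BvH,BCSH} permit any signal, and under Assumption \ref{ass} they locate the spectrum, as a set, up to $N^{-1/6+\epsilon}$.

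The closest results concern Hermitian matrices with an arbitrary deformation. For Dyson Brownian motion, Huang and Landon \cite{HL} placed the $i$-th particle between the classical locations of indices $i\pm(\log N)^C$. Aggarwal and Huang \cite{AH} bounded the top particle under a square root lower bound on the initial data. Recently, Cipolloni, Erd\H os and Henheik \cite[Theorem 2.3]{CEH} proved isotropic and averaged local laws for a general Wigner matrix with an arbitrary deformation. An averaged local law, like the estimate of \cite{HL}, determines the counting function only up to an error that grows with $N$. This cannot locate an outlier, a small cluster or the largest eigenvalue. One needs an error smaller than one.

We obtain such an error for every $S$. The usual reduction to a $2r\times2r$ determinant is not used. Instead we follow the resolvent of the linearization of $S+\sqrt tX$, $0\le t\le1$, along the characteristics of the Dyson equation, together with the phase of its determinant. The phase is a smoothed counting function. Its fluctuation is controlled by the Frobenius norm of the imaginary part of the resolvent, which is small wherever the spectrum is locally sparse. A pigeonhole argument then locates each singular value, with no need to distinguish bulk points, edges, cusps and outliers. Our main contributions are the following.

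\medskip\noindent(i) We locate the individual singular values of \eqref{model} for every signal, and we prove a matching lower bound for Gaussian noise (Theorem \ref{thm:val}). To our knowledge, even the consequence that the rate $N^{-1/2+\epsilon}$ holds uniformly in $S$ under Assumption \ref{ass} is new.

\medskip\noindent(ii) We estimate singular vectors and singular subspaces with no rank or non-overlapping condition (Theorem \ref{thm:vec}).

\medskip\noindent(iii) We extend \eqref{ding} to all ranks up to a small multiple of $N$, through the phase transition, with the sharp dependence on $r$ (Corollary \ref{cor:val}). For separated spikes, the overlap formulas keep the accuracy $N^{-1/2+\epsilon}$ up to $r=N^{1/2}$ (Corollary \ref{cor:vec}).

\medskip
Section \ref{sec:main} states the main results and Section \ref{sec:stat} gives the applications. Section \ref{sec:tools} collects the tools, and Section \ref{sec:proofs} proves the main results. The applications are proved in the appendix.

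\medskip\noindent{\bf Conventions.} Throughout, $\tau>0$ is an arbitrary small fixed number. Constants may depend on $\tau$ and the $C_l$, but never on $M$, $N$ or $S$. We write $a\sim b$ if $cb\le a\le Cb$. An event holds with high probability (w.h.p.) if, for every $D$, it has probability at least $1-N^{-D}$ for large $N$. We write $\xi\prec\zeta$ if $|\xi|\le N^\epsilon\zeta$ w.h.p.\ for every $\epsilon>0$. Such statements are uniform in $M$, $S$ and all deterministic indices, vectors and spectral parameters. We always write $z=E+\ii\eta$ with $\eta>0$. For real vectors, $A_{\bu\bv}=\bu^*A\bv$.

\section{Main results}\label{sec:main}

For an $M\times N$ matrix $A$ let $\mathcal H(A)=\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$. Set $B=\mathcal H(S)$ and $H=\mathcal H(\tilde S)$. The matrix $H$ has eigenvalues $\pm\sigma_j$, with eigenvectors $2^{-1/2}(\tilde u_j,\pm\tilde v_j)$, and $N-M$ further zeros. Let $\cI_1$ and $\cI_2$ be the first $M$ and the last $N$ indices, let $I_1,I_2$ be the coordinate projections onto them, and put $\bar k=3-k$. The Dyson equation is
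\begin{equation}\label{dyson}
\Pi(z)=(B-\omega_1I_1-\omega_2I_2)^{-1},\qquad\omega_k=z+m_{\bar k},\qquad m_k=N^{-1}\Tr I_k\Pi .
\end{equation}
By \cite{HRS} and \cite[Proposition 2.1]{AEK}, it has a unique solution with positive definite imaginary part. Moreover $\Pi(z)=\int(x-z)^{-1}\cP(dx)$, where $\cP$ is a compactly supported measure with positive semidefinite values and $\cP(\mathbb R)=I$. On the plane spanned by $(u_j,0)$ and $(0,v_j)$, the solution acts as
\begin{equation}\label{block}
\Pi^{(j)}=\frac1{d_j^2-\omega_1\omega_2}\begin{pmatrix}\omega_2&d_j\\d_j&\omega_1\end{pmatrix},
\end{equation}
and on the complement of these planes it equals $-1/\omega_2$. The measure $\varrho=\Tr\cP$ is the information-plus-noise law, symmetrized and given total mass $M+N$. On $(0,\infty)$ it has a density and mass $M$ (Lemma \ref{lem:basic}).

\begin{defn}
The \emph{classical location} $\gamma_i$ is the smallest $\gamma>0$ with $\varrho((\gamma,\infty))=i-\frac12$. Let
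\begin{equation}\label{Q}
Q(z)=N\eta^2+\int\frac{\eta^2}{|x-z|^2}\,\varrho(dx).
\end{equation}
The \emph{local scale} at $E>0$ is the unique $\ell(E)>0$ with $Q(E+\ii\ell(E))=1$. We put $\ell_i=\ell(\gamma_i)$.
\end{defn}

These quantities depend only on $M$, $N$ and the $d_j$. Clearly $\ell(E)\le N^{-1/2}$.

\begin{thm}\label{thm:val}
Under Assumption \ref{ass}, for every $S$ and every $i\le M$ with $\gamma_i\ge\tau$,
\begin{equation}\label{rigid}
|\sigma_i-\gamma_i|\prec\ell_i .
\end{equation}
If $X$ is Gaussian, then for every $\epsilon>0$ and $N\ge N_0(\epsilon,\tau)$ we also have
\begin{equation}\label{lower}
\operatorname{Var}\sigma_i\ge N^{-\epsilon}\ell_i^2 .
\end{equation}
\end{thm}

Thus, for Gaussian noise, the root mean square error cannot be improved by a power of $N$ for any signal or with any other deterministic centering. To state the result on singular vectors, define
\[
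\cE_{\bu\bv}(z)=\Big(\frac{\im\Pi_{\bu\bu}(z)\,\im\Pi_{\bv\bv}(z)}{Q(z)}\Big)^{1/2}.
\]
Let $\mathbf P(E)$ be the spectral projection of $H$ onto $(E,\infty)$. Its diagonal blocks are $\frac12\sum_{\sigma_j>E}\tilde u_j\tilde u_j^*$ and $\frac12\sum_{\sigma_j>E}\tilde v_j\tilde v_j^*$.

\begin{thm}\label{thm:vec}
Under Assumption \ref{ass}, let $S$ be arbitrary and let $\bu,\bv\in\mathbb R^{M+N}$ be deterministic unit vectors. If $\gamma_i\ge\tau$, then
\begin{equation}\label{deloc}
\langle\bu,(\tilde u_i,\tilde v_i)\rangle^2\prec N^{-1}\|\Pi(\gamma_i+\ii\ell_i)\bu\|^2 .
\end{equation}
For every $E\ge\tau$,
\begin{equation}\label{proj}
\big|\mathbf P(E)_{\bu\bv}-\cP((E,\infty))_{\bu\bv}\big|\prec\int_{\ell(E)}^\infty\cE_{\bu\bv}(E+\ii\eta)\,d\eta .
\end{equation}
\end{thm}

\begin{rem}
Lemma \ref{lem:basic} shows that $\gamma_i\ge\max\{(M-i)/N,(1-y)/2\}$. Hence the condition $\gamma_i\ge\tau$ holds for all $i\le M-\tau N$, and for all $i\le M$ if $y\le1-2\tau$. As in \cite{Ding}, singular values near zero of nearly square matrices are not treated. No lower bound on $y$ is needed.
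\end{rem}

\begin{exam}
(1) At a regular bulk point, a cubic root cusp and a square root edge of $\varrho/N$, the scale $\ell_i$ has order $N^{-1}$, $N^{-3/4}$ and $N^{-2/3}$ respectively. At an isolated outlier it has order $N^{-1/2}$. Theorem \ref{thm:val} also covers all transitions between these cases.

(2) By \eqref{block} and \eqref{deloc}, with $\omega_k$ evaluated at $\gamma_i+\ii\ell_i$,
\[
\langle u_j,\tilde u_i\rangle^2\prec\frac{d_j^2+|\omega_2|^2}{N|d_j^2-\omega_1\omega_2|^2}.
\]

(3) If $E$ has distance $\kappa>0$ from the support of $\varrho$, then $\cE_{\bu\bv}\le N^{-1/2}(\kappa^2+\eta^2)^{-1}$. The right side of \eqref{proj} is then at most $\pi/(2\kappa\sqrt N)$, whatever the rank.
\end{exam}

\section{Statistical applications}\label{sec:stat}

The denoising procedures of \cite{Ding} estimate $d_i$ by inverting $p$, and they shrink by means of $a_1$ and $a_2$. We determine how accurate these formulas remain when the rank grows. In this section $y\ge\tau$ and $r\ge1$.

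\subsection{Estimation of singular values}

For $i\le r$ put $\delta_i=(d_i-d_c)_++(r/N)^{1/3}$.

\begin{cor}\label{cor:val}
There are $c_0,C>0$, depending only on $\tau$, such that the following holds if $r\le c_0N$. For every $i\le r$ with $d_i\le\tau^{-1}$,
\begin{equation}\label{bias}
|\gamma_i^2-p(d_i\vee d_c)|\le C\sqrt{r\delta_i/N},\qquad\ell_i\le C\sqrt{\delta_i/N}.
\end{equation}
Consequently, under Assumption \ref{ass}, for every $\epsilon>0$ we have w.h.p.
\begin{equation}\label{explicit}
|\mu_i-p(d_i\vee d_c)|\le(C\sqrt r+N^\epsilon)\sqrt{\delta_i/N}.
\end{equation}
If $r\ge2$ and $d_1=\dots=d_r\le\tau^{-1}$, then $\gamma_1-\gamma_r\ge C^{-1}\sqrt{r\delta_1/N}$.
\end{cor}

For bounded $r$, \eqref{explicit} gives both bounds in \eqref{ding}. The last statement shows that the dependence on $r$ is sharp below, at and above the threshold. The factor $\sqrt r$ comes entirely from a deterministic bias, which centering at $\gamma_i^2$ removes. Inverting $p$ on $[d_c,\infty)$, we see that $\hat d_i=p^{-1}(\mu_i\vee\lambda_+)$ estimates $d_i\vee d_c$ with error $O\big((\sqrt r+N^\epsilon)/\sqrt{N\delta_i}\big)$.

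\subsection{Estimation of singular subspaces}

Choose a cut $\zeta\in(d_c,\tau^{-1}]$, possibly depending on $N$, and let $k^+=\#\{j:d_j>\zeta\}$. Put
\[
\Delta=\zeta-d_c,\qquad\nu_j=|d_j-\zeta|\wedge1,\qquad\nu=\Delta\wedge\min_{j\le r}\nu_j,\qquad\mathbf P_l=\sum_{j\le k^+}\tilde u_j\tilde u_j^* .
\]

\begin{cor}\label{cor:vec}
Suppose that Assumption \ref{ass} holds and $\nu\ge N^\tau\sqrt{r/(N\Delta)}$. Then for $i,j\le r$,
\begin{equation}\label{overlap}
\big|\langle u_i,\mathbf P_lu_j\rangle-\mathbf 1(i=j\le k^+)\,a_1(d_i)\big|\prec\frac{(\Delta+\nu_i+\nu_j)^{1/2}}{\sqrt N(\nu_i+\nu_j)}+\mathbf 1(i=j)\frac r{N\nu_i^2}.
\end{equation}
The same bound holds for the right singular vectors, with $a_2$ in place of $a_1$.
\end{cor}

The hypothesis is the analogue of the non-overlapping condition of \cite{BKYY,Ding}, with $r/N$ in place of $1/N$. Spikes on the same side of the cut may coincide. If $\nu\sim1$, the error is $N^{-1/2}+r/N$. For bounded $r$ and $\nu_i\sim\nu_j\sim\Delta$, it matches \cite[Theorem 2.3]{Ding}. For bounded $r$ and $\nu_i\ll\Delta$, that theorem can be sharper than \eqref{overlap}.

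\section{Basic tools}\label{sec:tools}

Put $m=m_1+m_2$, $\rho_k=\im m_k$, $\rho=\im m$, $w_k=\im\omega_k$ and $w=\eta+\rho$. Then $Q=N\eta w$. We also need the more localized count
\[
n(z)=\int\frac{\eta^4}{|x-z|^4}\,\varrho(dx).
\]
If $|z'-z|\le C\eta$ and $\im z'\sim\eta$, then $|x-z'|\sim|x-z|$ for real $x$. Hence $\rho$, $w$, $Q$, $n$ and $\im\Pi_{\bu\bu}$ take comparable values at $z$ and $z'$. We use this freely.

For real symmetric $W$ and $\im z_k>0$, the matrix $G=(W-z_1I_1-z_2I_2)^{-1}$ is symmetric, has norm at most $1/\min_k\im z_k$, and satisfies the Ward identity
\begin{equation}\label{ward}
\im G_{\bu\bu}=\sum_k\im z_k\,\|I_kG\bu\|^2 .
\end{equation}
The spectrum of $G^{-1}$ lies in the lower half-plane, and $\log$ denotes the principal branch.

\begin{lem}\label{lem:basic}
(i) We have $z(m_1-m_2)=1-y$ and $|m_1|\le1$. The measure $\varrho$ is the sum of an atom of mass $N-M$ at zero and an even density bounded by $2N/\pi$. Moreover $\gamma_i\ge\max\{(M-i)/N,(1-y)/2\}$.

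(ii) For $|z|\ge\tau$ and $0\le t\le1$,
\[
|m_k|\le C,\quad\eta+t\rho_k\sim\eta+t\rho,\quad\im\Pi_{\bu\bu}\sim w\|\Pi\bu\|^2,\quad\|\Pi\|\le C/w,\quad\|\Pi\|_F^2\le CN .
\]
In particular, $Q(z)\ge1$ implies $\eta\ge c/N$.

(iii) We have $\int\log(x-z)\,\varrho(dx)=\Tr\log\Pi^{-1}+Nm_1m_2$.
\end{lem}

\begin{proof}
The block form of $\Pi$ gives $\omega_1m_1-\omega_2m_2=1-y$, which is the first identity. Thus $\rho_2-\rho_1=(1-y)\eta/|z|^2\ge0$. Let $T_{kl}=N^{-1}\sum_{a\in\cI_k,b\in\cI_l}|\Pi_{ab}|^2$. By \eqref{ward},
\begin{equation}\label{T}
\rho_k=\sum_lT_{kl}w_l .
\end{equation}
Hence $|m_k|^2\le T_{kk}\le\rho_k/w_k$. Since $w_1=\eta+\rho_2\ge\rho_1$, we get $|m_1|\le1$. Conjugation by $I_1-I_2$ and uniqueness show that $\varrho$ is even. The description of $\varrho$ now follows from $m=2m_1-(1-y)/z$, and it gives $\gamma_i\ge(M-i)/N$. At almost every $E\ne0$ of positive density, $\rho_2/w_2\to1$ as $\eta\downarrow0$. There $(1-y)/|E|\le2$, which proves the other bound on $\gamma_i$.

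Part (ii) follows from (i), the bound $0\le\rho_2-\rho_1\le\eta/\tau^2$ and \eqref{ward}. In (iii), both sides have derivative $-Nm$ by \eqref{dyson}, and both equal $(M+N)\log(-z)+o(1)$ as $z\to\ii\infty$.
\end{proof}

The next lemma says that $\varrho$ cannot resemble an atom over a long range of scales. It is the only regularity of $\varrho$ that we need.

\begin{lem}\label{lem:growth}
For $E\ge\tau$, $\eta>0$ and $L\ge1$, we have $cL\le Q(E+\ii L\eta)/Q(E+\ii\eta)\le L^2$.
\end{lem}

\begin{proof}
The upper bound holds because $Q/\eta^2$ decreases in $\eta$. For the lower bound, let $R_{kl}=N^{-1}\sum_{a\in\cI_k,b\in\cI_l}\Pi_{ab}^2$, $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $A=J-\re R$. Differentiating \eqref{dyson} gives $(J-R)\omega'=(1,1)^*$. By \eqref{T}, $\sum_l(J-T)_{kl}w_l=\eta$ and $T_{12}\le1$. Since $|R_{kl}|\le T_{kl}$, it follows that $\sum_lA_{kl}w_l>0$ and $0\le A_{12}\le2$. With $x_k=\omega_k'/w_k$,
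\[
\re(\omega_1'+\omega_2')=\sum_{k,l}A_{kl}\overline{\omega_k'}\,\omega_l'=\sum_kw_k|x_k|^2\sum_lA_{kl}w_l-A_{12}w_1w_2|x_1-x_2|^2 .
\]
We have $|\omega_1'-\omega_2'|\le\tau^{-2}$, $|\omega_2'|\le w_2/\eta$ and $0\le w_1-w_2\le\eta\tau^{-2}$. Therefore $|x_1-x_2|\le2\tau^{-2}/w_1$, and
\[
\partial_\eta(w_1+w_2)=\re(\omega_1'+\omega_2')\ge-8\tau^{-4}.
\]
So $w_1+w_2+8\tau^{-4}\eta$ is nondecreasing in $\eta$. It is comparable to $w$, and $Q=N\eta w$.
\end{proof}

For the applications we use the parametrization of gaps from \cite{DS,LV}, and we include a short proof of the form we need. Let
\[
h(s)=\frac1N\sum_{j\le M}\frac1{d_j^2-s},\qquad b_1=1-h,\qquad b_2=b_1+\frac{1-y}s,\qquad\phi(s)=s\,b_1b_2 .
\]

\begin{lem}\label{lem:gap}
Let $s>0$ differ from all $d_j^2$, and suppose $h(s)<1$ and $\phi'(s)>0$. Then $E=\sqrt{\phi(s)}$ satisfies
\[
\varrho((E,\infty))=\#\{j:d_j^2>s\},\qquad\omega_k(E)=E/b_{\bar k}(s),\qquad\omega_1(E)\omega_2(E)=s .
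\]
\end{lem}

\begin{proof}
In a complex neighbourhood of $s$, define $z=\sqrt\phi$ and $\omega_k=z/b_{\bar k}$. By \eqref{block}, these functions solve \eqref{dyson}. All three have positive derivative at $s$, because $b_k>0$ and $b_k'<0$. At $s+\ii\epsilon$ they therefore lie in the upper half-plane, so they give the unique solution. Take imaginary parts in Lemma \ref{lem:basic}(iii) and let $\epsilon\downarrow0$. This shows that $\varrho((-\infty,E))$ is the number of negative eigenvalues of the invertible matrix $B-\omega_1I_1-\omega_2I_2$. That matrix has exactly $\#\{j:d_j^2>s\}$ positive eigenvalues.
\end{proof}

We next give a substitute for the stopping times used with Gaussian noise. It combines the cumulant expansion with a smooth maximum, a device familiar from invariance principles \cite{Cha}. Consider functions of $(t,A)\in[0,1]\times\mathbb R^{M\times N}$. Index the entries of $A$ by $e=(a,b)\in\cI_1\times\cI_2$, and put
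\[
D_e=N^{-1/2}\frac{\partial}{\partial A_e},\qquad\cL=\partial_t+\frac12\sum_eD_e^2 .
\]
Fix $\epsilon>0$, let $\theta=N^{-\epsilon}$, and let $K=K(t)\ge1$ be continuous. We call $f$ \emph{tame} on a set if, at each point of that set,
\begin{equation}\label{tame}
\max_e|D_e^jf|\le C_j\theta^j,\quad\sum_e|D_e^jf|^2\le C_j\theta K\quad(j\ge1),\qquad\sum_e|D_e^jf|\le C_j\theta K\quad(j\ge3).
\end{equation}
By Cauchy--Schwarz, a product of two or more derivatives $D_e^jf$ of tame functions has $\ell^1$ norm $O(\theta K)$ in $e$. Write $[f]=(1+|f|^2)^{1/2}$. The map $f\mapsto[f]$ has bounded derivatives of every positive order. By the chain rule, if $f$ is tame, then $[f]$ is tame and
\begin{equation}\label{bracket}
\cL[f]=\re(\bar f\,\cL f)/[f]+O(K).
\end{equation}

\begin{lem}\label{lem:barrier}
Let $(f_\iota)$ be a family of at most $N^C$ smooth real functions whose first derivatives are bounded for each $N$. Put $\Xi=\{\max_\iota f_\iota\le\theta^{-1}\}$. Suppose that $\int_0^1K\le C\log N$ and $f_\iota(0,0)\le C$. Suppose also that on $\Xi$, uniformly in $\iota$, the function $f_\iota$ is tame and $\cL f_\iota\le CK$. Then $(1,X)\in\Xi$ w.h.p.
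\end{lem}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, with $\chi(x)=x$ for $x\le\frac12$ and $\chi$ constant on $[1,\infty)$. Put $\varphi(f)=\chi(\sum_\iota\exp(f_\iota-1/\theta))$ and $F(t,A)=\varphi(f(t,A))$. The derivatives of $\varphi$ vanish unless $\max_\iota f_\iota\le1/\theta$. They satisfy $\partial_\iota\varphi\ge0$ and $\sum_{\iota_1,\dots,\iota_q}|\partial_{\iota_1}\cdots\partial_{\iota_q}\varphi|\le C_q\varphi$. Hence the chain rule gives, at \emph{every} point $(t,A)$,
\[
\cL F\le C'KF,\qquad|D_e^jF|\le C_j\theta^j,\qquad\sum_e|D_e^jF|\le C_j\theta KF\quad(j\ge3).
\]
The cumulant expansion \cite[Proposition 3.1]{LP} states that, for a real random variable $\xi$ with cumulants $\kappa_l$ and a function $g$ with bounded derivatives,
\[
\E\,\xi g(\xi)=\sum_{l=0}^L\frac{\kappa_{l+1}}{l!}\E g^{(l)}(\xi)+O_L\big(\E|\xi|^{L+2}\sup|g^{(L+1)}|\big).
\]
Let $U(t)=\E F(t,\sqrt tX)$. For $t>0$ we have $U'=\E\partial_tF+\frac1{2\sqrt t}\sum_e\E[\sqrt Nx_eD_eF]$. Expanding in each $\sqrt Nx_e$, we obtain
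\[
U'\le\E\cL F+C_L\sum_{j=3}^{L+1}\sum_e\E|D_e^jF|+C_LN^2\theta^{L+2}\le(C'+C_L\theta)KU+C_LN^2\theta^{L+2}.
\]
For large $N$, Gr\"onwall's inequality gives $U(1)\le N^{C''}(U(0)+C_LN^2\theta^{L+2})$, where $C''$ does not depend on $L$. Here $U(0)\le N^C\exp(C-1/\theta)$ and $L$ is arbitrary. Since $F\ge\frac12$ outside $\Xi$, the claim follows.
\end{proof}

Finally we state the local laws. Let $\tilde\varrho$ be the counting measure of the eigenvalues of $H$, and put
\[
\Theta(z)=\int\arctan\frac{x-E}\eta\,(\tilde\varrho-\varrho)(dx),\qquad\Upsilon(z)=\Big(\frac{1+n(z)}{Q(z)}\Big)^{1/2}.
\]

\begin{thm}\label{thm:law}
Let $G=(H-z)^{-1}$. Under Assumption \ref{ass}, for every $S$ and every $z$ with $|z|\ge\tau$ and $Q(z)\ge N^\tau$,
\begin{equation}\label{law}
|(G-\Pi)_{\bu\bv}|\prec\cE_{\bu\bv}(z),\qquad|\Tr(G-\Pi)|\prec\eta^{-1},\qquad|\Theta(z)|\prec\Upsilon(z).
\end{equation}
\end{thm}

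The first two bounds are rectangular counterparts of the local laws in \cite{CEH}. The third is the new input for Theorem \ref{thm:val}, and we prove all three together. The use of characteristics follows \cite{HL,SW,EHR}. In our argument no Gaussian component is added or removed.

\section{Proofs of Theorems \ref{thm:val} and \ref{thm:vec}}\label{sec:proofs}

\subsection{Local laws}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Fix $\epsilon\in(0,\tau/4]$, and put $\theta=N^{-\epsilon}$ and $\Phi=Q^{-1/2}$. Then $\Phi\le\theta^2$. Define
\[
z_k=z+(1-t)m_{\bar k},\qquad\eta_k=\im z_k,\qquad\hat\eta=\eta+(1-t)\rho,\qquad K(t)=w/\hat\eta .
\]
By Lemma \ref{lem:basic}(ii), $\eta_1\sim\eta_2\sim\hat\eta$ and $\int_0^1K\le1+\log(w/\eta)\le C\log N$. In this proof,
\[
G=G(t,A)=(B+\mathcal H(A)-z_1I_1-z_2I_2)^{-1},\qquad\Lambda_k=N^{-1}\Tr I_k(G-\Pi).
\]
Thus $G(0,0)=\Pi$ and $G(1,X)=(H-z)^{-1}$. Direct differentiation gives
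\begin{equation}\label{LG}
\cL G=G\big(\Lambda_2I_1+\Lambda_1I_2+N^{-1}G^o\big)G,\qquad G^o=I_1GI_2+I_2GI_1 .
\end{equation}

\emph{Step 1: the test functions.} Let $\mathcal V$ consist of the standard basis and the two given vectors. Put $\beta_\bu=\|\Pi\bu\|$. For $\bu,\bv\in\mathcal V$ define
\[
Z_{\bu\bv}=\frac{(G-\Pi)_{\bu\bv}}{w\Phi\beta_\bu\beta_\bv},\qquad Y_k=N\eta_k\Lambda_k,\qquad\Theta=\im\big(\Tr\log G^{-1}-\Tr\log\Pi^{-1}-tNm_1m_2\big).
\]
These functions vanish at $(0,0)$. By Lemma \ref{lem:basic}, $w\Phi\beta_\bu\beta_\bv\sim\cE_{\bu\bv}$ and $\Theta(1,X)=\Theta(z)$. We apply Lemma \ref{lem:barrier} to the functions
\[
[\theta Z_{\bu\bv}],\qquad[\theta Y_1]+[\theta Y_2],\qquad[\theta^2\Theta/\Upsilon].
\]
We also include the functions of the first two kinds with $z$ replaced by each of $N$ equally spaced points on the circle $|z'-z|=\eta/2$. At these points $|z'|\ge\tau/2$, and $K$ and $\Phi$ change by bounded factors, so the estimates of Steps 1--3 apply to them as well. Since $\epsilon$ is arbitrary, the conclusion of the lemma is \eqref{law}.

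It remains to verify the hypotheses at a point of $\Xi$. There $|Z_{\bu\bv}|\le\theta^{-2}$ and $|Y_k|\le\theta^{-2}$. In particular $|(G-\Pi)_{\bu\bv}|\le Cw\beta_\bu\beta_\bv$. We also have $\beta_a\le C/w\le C\sqrt N\Phi$ and $\sum_a\beta_a^2\le CN$. Together with \eqref{ward}, this gives
\begin{equation}\label{apriori}
|G_{\bu a}|\le C\beta_\bu,\qquad\|G\bu\|^2\le CK\beta_\bu^2,\qquad\|G\|_F^2\le CNK,\qquad\|G\|\le C/\hat\eta,
\end{equation}
\begin{equation}\label{Lambda}
|\Lambda_k|\le\frac{C\theta^{-2}}{N\hat\eta},\qquad N|\Lambda_1\Lambda_2|\le C\theta^{-4}\Phi^2K\le CK .
\end{equation}
Say that an array $(c_e)$ has \emph{order} $j$ if $\max_e|c_e|\le C\Phi^j$ and $\sum_e|c_e|^2\le CK$. Orders add under products, and a product of two or more such arrays has $\ell^1$ norm $O(K)$. By \eqref{apriori}, the arrays
\[
g_e=N^{-1/2}G_{ab},\qquad h_e=N^{-1}G_{aa}G_{bb}
\]
have orders $1$ and $2$. The matrix $G\,D_e(G^{-1})$ has rank at most two, with eigenvalues $g_e\pm\sqrt{h_e}$ and zero. Hence
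\begin{equation}\label{Dlog}
D_e^j\Tr\log G^{-1}=(-1)^{j-1}(j-1)!\,\big((g_e+\sqrt{h_e})^j+(g_e-\sqrt{h_e})^j\big).
\end{equation}
This is a real linear combination of monomials $g_e^lh_e^{l'}$ with $l+2l'=j$. For $j\ge3$, each monomial has at least two factors.

\emph{Step 2: the functions $Z_{\bu\bv}$.} Let $\alpha_a=|G_{\bu a}|/\beta_\bu+|G_{\bv a}|/\beta_\bv$. Then $\alpha_a\le C$ and $\sum_a\alpha_a^2\le CK$. Each term of $D_e^jG_{\bu\bv}$ is a constant times $N^{-j/2}G_{\bu\cdot}G_{\cdot\cdot}\cdots G_{\cdot\bv}$, in which $a$ and $b$ each occur $j$ times. If the two outer factors carry different indices, the inner factors contain $G_{aa}$ and $G_{bb}$ equally often. If both carry $a$, there is one extra $G_{bb}$, and similarly for $b$. Since $\sqrt Nw\Phi=\sqrt{K(1)}\ge\sqrt K$, we obtain
\[
|D_e^jZ_{\bu\bv}|\le C_j\frac{\alpha_a\alpha_b}{\sqrt K}P_{j-1}+C_j\frac{\alpha_a^2\beta_b+\alpha_b^2\beta_a}{\sqrt{NK}}P_{j-2},\qquad P_j=\sum_{l+2l'=j}|g_e|^l|h_e|^{l'},
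\]
with $P_{-1}=0$. The two fractions have orders $0$ and $1$. So $D_e^jZ_{\bu\bv}$ has order $j-1$, and for $j\ge3$ it has $\ell^1$ norm $O(K)$. Thus $\theta Z_{\bu\bv}$ is tame.

The middle matrix in \eqref{LG} has norm at most $C\theta^{-2}/(N\eta)=C\theta^{-2}w\Phi^2$. By \eqref{apriori}, $|\cL Z_{\bu\bv}|\le C\theta^{-2}\Phi K\le CK$. Now \eqref{bracket} gives the required bound on $\cL[\theta Z_{\bu\bv}]$.

\emph{Step 3: the functions $Y_k$.} Since $\Tr I_kG=-\partial_{z_k}\Tr\log G^{-1}$, we obtain $D_e^jY_k$ by applying $-\eta_k\partial_{z_k}$ to \eqref{Dlog}. The matrix $\eta_k\partial_{z_k}G=\eta_kGI_kG$ has Frobenius norm at most $C\|G\|_F$. By \eqref{ward}, its $(a,a')$ entry is at most $(\im G_{aa}\im G_{a'a'})^{1/2}\le C(\beta_a\beta_{a'})^{1/2}$ in modulus. So $\eta_k\partial_{z_k}g_e$ and $\eta_k\partial_{z_k}h_e$ have orders $1$ and $2$, and $\theta Y_k$ is tame.

By \eqref{LG} and \eqref{apriori},
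\[
\cL Y_k=-\frac{\rho_{\bar k}}{\eta_k}Y_k+\eta_k\sum_l\Lambda_{\bar l}\sum_{a\in\cI_k,\,b\in\cI_l}G_{ab}^2+O(K).
\]
We insert this in \eqref{bracket} and use $|f|^2/[f]\ge|f|-1$ and $\rho_{\bar k}/\eta_k\le CK$. This gives
\[
\cL\big([\theta Y_1]+[\theta Y_2]\big)\le\theta\sum_l|\Lambda_{\bar l}|\Big(-N\rho_l+\sum_{b\in\cI_l}\sum_k\eta_k\sum_{a\in\cI_k}|G_{ab}|^2\Big)+CK .
\]
By \eqref{ward}, the expression in large parentheses equals $N\im\Lambda_l$. The right side is therefore at most $2\theta N|\Lambda_1\Lambda_2|+CK\le CK$.

\emph{Step 4: the function $\Theta$.} We first show that
\begin{equation}\label{ImG}
q^2:=N^{-1}\sum_{a,b}(\im G_{ab})^2\le C\theta^{-2}\Upsilon^2K,
\end{equation}
where the sum runs over all pairs of indices. For fixed $(t,A)$, the function $\Tr(G-\Pi)$ is holomorphic in the parameter $z$ and bounded by $4N/\im z$. It is thus $CN\eta^{-2}$-Lipschitz on the circle of Step 1. At the $N$ chosen points it is $O(\theta^{-2}/\eta)$, so the same bound holds on the whole circle. We have the identity $N(\rho-\eta\re m')=2n/\eta$. Cauchy's formula now gives
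\begin{equation}\label{defect}
\im\Tr G-\eta\re\partial_z\Tr G\le C\theta^{-2}(1+n)/\eta .
\end{equation}

Put $\xi_k=\eta\,\partial_zz_k/\eta_k$. Since $\eta|m_k'|\le\rho_k$, we have $|\xi_k|\le1$. Since also $(1-t)w\le\hat\eta$,
\[
1-\re\xi_k=\frac{(1-t)(\rho_{\bar k}-\eta\re m_{\bar k}')}{\eta_k}\le\frac{Cn}{N\eta w}\le C\Upsilon^2 .
\]
The left side of \eqref{defect} equals
\[
\sum_k\eta_k\sum_a\sum_{b\in\cI_k}\big(|G_{ab}|^2-\re(\xi_kG_{ab}^2)\big),
\]
which is a sum of nonnegative terms. For $g\in\mathbb C$ and $|\xi|\le1$, we have
\[
(\im g)^2\le\big(|g|^2-\re(\xi g^2)\big)+|g|^2(1-\re\xi).
\]
Indeed, $4(\im g)^2\le2|\bar g-\xi g|^2+2|g|^2|1-\xi|^2$, and it remains to expand the squares. Summing over the entries of $G$ gives
\[
Nq^2\le C\theta^{-2}\frac{1+n}{\eta\hat\eta}+C\Upsilon^2\|G\|_F^2 .
\]
Since $(1+n)/(\eta\hat\eta)=N\Upsilon^2K$, this proves \eqref{ImG}.

The arrays $\im g_e$ and $\im h_e$ have $\ell^2$ norm at most $Cq$. For the second we use $\sum_a|G_{aa}|^2\le CN$. Take imaginary parts in \eqref{Dlog} and use $|\im(xx')|\le|\im x||x'|+|x||\im x'|$. We get
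\[
|D_e^j\Theta|\le C_j\Phi^j,\qquad\sum_e|D_e^j\Theta|^2\le C_jq^2,\qquad\sum_e|D_e^j\Theta|\le C_jq\sqrt K\quad(j\ge3).
\]
Since $\Upsilon\ge\Phi$, \eqref{ImG} shows that $\theta^2\Theta/\Upsilon$ is tame. Finally, $\partial_t\Tr\log G^{-1}=\sum_km_{\bar k}\Tr I_kG$. Combining this with \eqref{Dlog} for $j=2$ gives
\[
\cL\Theta=-\im\Big(N\Lambda_1\Lambda_2+\sum_eg_e^2\Big).
\]
By \eqref{Lambda} and \eqref{ImG},
\[
\frac{\theta^2}\Upsilon|\cL\Theta|\le\frac{C\theta^2}\Upsilon\big(\theta^{-4}\Phi^2K+q\sqrt K\big)\le C(\theta^{-2}\Phi+\theta)K\le CK .
\]
In view of \eqref{bracket}, all hypotheses of Lemma \ref{lem:barrier} hold.
\end{proof}

\subsection{Singular values}

The bound on $\Theta$ gives a counting estimate whose error is below one wherever $\varrho$ is locally sparse.

\begin{lem}\label{lem:count}
There is an absolute constant $C_*$ such that, if $E\ge\tau$ and $Q(z)\ge N^\tau$, then w.h.p.
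\[
\big|\#\{j:\sigma_j>E\}-\varrho((E,\infty))\big|\le C_*n(z)+\tfrac14 .
\]
\end{lem}

\begin{proof}
With $s=(x-E)/\eta$, consider
\[
\psi(s)=\frac52\arctan s-2\arctan\frac s2+\frac12\arctan\frac s3,\qquad\psi_0(s)=\int_{s-1}^{s+1}\frac{6\,dt}{(1+t^2)(4+t^2)} .
\]
We have $\psi_0(s)\sim(1+s^2)^{-2}$. The terms of order $s^{-1}$ and $s^{-3}$ cancel in the expansion of $\psi$ at infinity, so
\[
|\psi(s)+\pi/2-\pi\mathbf 1(s>0)|\le C\psi_0(s).
\]
The integrand in $\psi_0$ has antiderivative $2\arctan t-\arctan(t/2)$. Hence the integrals of $\psi$ and $\psi_0$ against $\tilde\varrho-\varrho$ are fixed linear combinations of the values $\Theta(E+l\eta+\ii j\eta)$ with $|l|\le1$ and $1\le j\le3$. By Theorem \ref{thm:law}, applied with $\tau/2$, both integrals are $\prec\Upsilon\le N^{-\tau/2}(1+n)$. The two measures have the same total mass, and $\int\psi_0\,d\varrho\le Cn$. So the counting error is at most $Cn+N^{-\tau/4}(1+n)$ w.h.p.
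\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:val}]
Fix a small $\epsilon>0$. Put $\gamma=\gamma_i$, $R=N^\epsilon\ell_i$ and $Q_0=Q(\gamma+\ii R)$. By Lemma \ref{lem:growth}, $cN^\epsilon\le Q_0\le N^{2\epsilon}$. Let $\eta=RQ_0^{-2/5}$. For $|E-\gamma|\le27R$ we have $E\ge\tau/2$ and
\[
Q(E+\ii\eta)\ge(\eta/R)^2Q(E+\ii R)\ge cQ_0^{1/5}.
\]
So Lemma \ref{lem:count}, with a smaller $\tau$, applies at all these points.

Let $F(x)=1+\varrho((\gamma,\gamma+x))$. Since $F(R)\ge1$ and $F(27R)\le CQ_0$, there is $R'\in\{R,3R,9R\}$ with $F(3R')\le CQ_0^{1/3}F(R')$. We average $n(E+\ii\eta)$ over $E\in[\gamma+R',\gamma+2R']$. The part of $\varrho$ in $(\gamma,\gamma+3R')$ contributes at most
\[
C(\eta/R)F(3R')\le CQ_0^{-1/15}F(R').
\]
For $x$ outside this interval we have $|x-E|\ge c|x-\gamma-\ii R|$. So the rest of $\varrho$ contributes at most $C(\eta/R)^4Q_0=CQ_0^{-3/5}$. For large $N$, there is therefore a deterministic $E\in[\gamma+R',\gamma+2R']$ with $C_*n(E+\ii\eta)\le F(R')/8$.

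At this point $\varrho((E,\infty))\le i+\frac12-F(R')$. Lemma \ref{lem:count} gives, w.h.p.,
\[
\#\{j:\sigma_j>E\}\le i+\tfrac34-\tfrac78F(R')<i .
\]
Hence $\sigma_i\le\gamma+18R$. Now repeat the argument to the left of $\gamma$, with $F(x)=1+\varrho((\gamma-x,\gamma))$. It produces $E\ge\gamma-18R$ such that, w.h.p.,
\[
\#\{j:\sigma_j>E\}\ge i-\tfrac74+\tfrac78F(R')>i-1 .
\]
Hence $\sigma_i\ge\gamma-18R$. This proves \eqref{rigid}.

Now let $X$ be Gaussian. Take $z=\gamma+\ii R$ and $G=(H-z)^{-1}$. Put $V_e=\im G_{ab}$ and $W=\sum_e(\sqrt Nx_eV_e-D_eV_e)$. The function $\sigma_i$ is Lipschitz in $X$, so Gaussian integration by parts gives
\[
\E W=0,\qquad\E\,\sigma_iW=\E\sum_eV_eD_e\sigma_i,\qquad\E W^2=\E\sum_eV_e^2+\E\sum_{e,e'}(D_eV_{e'})(D_{e'}V_e).
\]
Almost surely $\sigma_i$ is simple and positive, and $D_e\sigma_i=N^{-1/2}\tilde u_i(a)\tilde v_i(b)$. Thus
\[
\sum_eV_eD_e\sigma_i=\frac R{2\sqrt N}\Big(\frac1{|\sigma_i-z|^2}-\frac1{|\sigma_i+z|^2}\Big).
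\]
This is always nonnegative, and by \eqref{rigid} it is at least $c/(\sqrt NR)$ w.h.p.

On the other hand, $\E W^2\le\E\|G\|_F^2+4N^{-1}\E\|G\|_F^4$. The quantity $R^2\|G\|_F^2=R\im\Tr G$ is always at most $2N$, and by \eqref{law} it is at most $2Q_0$ w.h.p. Since $Q_0\ge NR^2$, we get $\E W^2\le CQ_0^2/(NR^4)$. By Cauchy--Schwarz,
\[
\operatorname{Var}\sigma_i\ge\frac{(\E\,\sigma_iW)^2}{\E W^2}\ge\frac{cR^2}{Q_0^2}\ge cN^{-2\epsilon}\ell_i^2 .
\]
As $\epsilon$ is arbitrary, \eqref{lower} follows.
\end{proof}

\subsection{Singular vectors}

\begin{proof}[Proof of Theorem \ref{thm:vec}]
Let $R=N^\epsilon\ell_i$. By \eqref{rigid}, the spectral decomposition of $G$ and \eqref{law}, w.h.p.
\[
\langle\bu,(\tilde u_i,\tilde v_i)\rangle^2\le4R\im G_{\bu\bu}(\gamma_i+\ii R)\le8R\im\Pi_{\bu\bu}(\gamma_i+\ii R)\le8N^{2\epsilon}\ell_i\im\Pi_{\bu\bu}(\gamma_i+\ii\ell_i).
\]
Lemma \ref{lem:basic}(ii) and the identity $\ell_iw(\gamma_i+\ii\ell_i)=1/N$ give \eqref{deloc}.

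For \eqref{proj} we use an inversion formula of Pleijel's type \cite{Ple}. Let $\eta_0=N^\epsilon\ell(E)$ and $z_0=E+\ii\eta_0$. For real $x$,
\[
\pi\mathbf 1(x>E)=\frac\pi2+\int_{\eta_0}^\infty\re\frac1{x-E-\ii\eta}\,d\eta+\re\frac{\eta_0}{x-z_0}+O\Big(\im\frac{\eta_0}{x-z_0}\Big),
\]
because the integral equals $\arctan((x-E)/\eta_0)$. Integrate this against the $(\bu,\bv)$ entries of the spectral measure of $H$ and of $\cP$, and subtract. The constant term cancels. By Cauchy--Schwarz and \eqref{law}, the last two terms contribute w.h.p.\ at most
\[
C\eta_0Q(z_0)^{1/2}\cE_{\bu\bv}(z_0)\le CN^\epsilon\int_{\eta_0}^{2\eta_0}\cE_{\bu\bv}(E+\ii\eta)\,d\eta .
\]

It remains to integrate the first bound of \eqref{law} over $\eta\ge\eta_0$. We use $G-\Pi=-G(\mathcal H(X)+m_2I_1+m_1I_2)\Pi$ twice to get the crude bound
\[
|(G-\Pi)_{\bu\bv}|\le CN(1+\|X\|)^2\|\Pi\bu\|\|\Pi\bv\|\le CN^2(1+\|X\|)^2\cE_{\bu\bv}.
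\]
Together with \eqref{law}, this shows that each fixed $L^p$ norm of $(G-\Pi)_{\bu\bv}$ is at most $N^\epsilon\cE_{\bu\bv}$ for large $N$, uniformly in $\eta\ge\eta_0$. The inequalities of Minkowski and Markov complete the proof.
\end{proof}

\appendix
\section{Proofs of Corollaries \ref{cor:val} and \ref{cor:vec}}

We begin with three facts. First, for any two signals $S$ and $S'$,
\begin{equation}\label{rank}
\sup_x\big|\varrho_S((x,\infty))-\varrho_{S'}((x,\infty))\big|\le\operatorname{rank}(S-S').
\end{equation}
To see this, note that the direct sum of $l$ copies of $S$ has the measure $l\varrho_S$. Add the same $lM\times lN$ Gaussian noise to the two direct sums. By Weyl's inequality, the two counting functions differ by at most $l\operatorname{rank}(S-S')$. Now let $l\to\infty$ and use the trace bound of \eqref{law} at fixed $z$.

Second, let a superscript $0$ refer to $S=0$, and put $e_+=\sqrt{\lambda_+}$. The measure $\varrho^0$ is given by the Marchenko--Pastur law. Its support ends at $e_+$, and near that point its density is comparable to $N\sqrt{e_+-x}$. Consequently,
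\begin{equation}\label{null}
w^0(z)\sim\eta+\eta(E-e_++\eta)^{-1/2}\qquad(e_+\le E\le C).
\end{equation}

Third, $\phi^0(s)=p(\sqrt s)$, and $(\phi^0)'(s)=1-y/s^2\sim s-\sqrt y$ on $[\sqrt y,C]$. Suppose that $s$ lies in this interval, at distance at least $t\in[r/N,1]$ from $d_1^2,\dots,d_r^2$. Then the definitions give
\begin{equation}\label{pert}
h(s)=-\frac ys+O\Big(\frac r{Nt}\Big),\qquad\phi=\phi^0+O\Big(\frac r{Nt}\Big),\qquad\phi'=(\phi^0)'+O\Big(\frac r{Nt^2}\Big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:val}]
Write $\delta=\delta_i$ and $t=L\sqrt{r/(N\delta)}$. We choose the constant $L$ large and then $c_0$ small. We have
\[
t\le L(r/N)^{1/3},\qquad r/(Nt^2)=\delta/L^2,\qquad(d_i-d_c)_++t\ge\delta/2 .
\]

For the upper bound, replace each $d_j$ by $d_j\wedge d_i$. This changes $S$ by a matrix of rank at most $i-1$. Take $s=(d_i\vee d_c)^2+t$. By \eqref{pert}, Lemma \ref{lem:gap} applies to the modified signal, whose measure has no mass above $\sqrt{\phi(s)}$. By \eqref{rank},
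\[
\gamma_i^2\le\phi(s)\le p(d_i\vee d_c)+Ct\delta .
\]

For the lower bound, suppose first that $d_i-d_c\ge L^2(r/N)^{1/3}$. Replace $d_j$ by $d_j\vee d_i$ for $j\le r$, a change of rank at most $r-i$. Take $s=d_i^2-t$. Then $s-\sqrt y\sim\delta$, so Lemma \ref{lem:gap} applies again, and the modified measure has mass $r$ above $\sqrt{\phi(s)}$. Thus $\gamma_i^2\ge\phi(s)\ge p(d_i)-Ct\delta$. In the remaining case, $\delta\sim(r/N)^{1/3}$ and $t\delta\sim\delta^2$. Comparison with $\varrho^0$ in \eqref{rank} gives $\gamma_i\ge e_+-C\delta^2$, while $p(d_i\vee d_c)\le\lambda_++C\delta^2$. This proves the first bound in \eqref{bias}. It also shows that $|\gamma_i-e_+|\le C\delta^2$ and $1\le\gamma_i\le C$.

Since $\ell_i\le N^{-1/2}$, it suffices to prove the second bound for small $\delta$. By \eqref{rank} and $r\le N\delta^3$, the interval $[e_+-C\delta^2,e_+]$ has $\varrho$-mass at least $N\delta^3$. With $\eta=\sqrt{\delta/N}\le\delta^2$, we get
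\[
Q(\gamma_i+\ii\eta)\ge cN\delta^3\eta^2/\delta^4=c .
\]
Lemma \ref{lem:growth} gives $\ell_i\le C\eta$. Now \eqref{explicit} follows from Theorem \ref{thm:val}.

Finally, let all the spikes be equal, and put $\eta=\sqrt{r\delta/N}$. By \eqref{bias}, either $\gamma_1-e_+\sim\delta^2$, or else $\eta\sim\delta^2$ and $|\gamma_1-e_+|\le C\eta$. In both cases \eqref{null} gives $Q^0(\gamma_1+\ii\eta)\le CN\eta^2/\delta=Cr$. By \eqref{rank} and integration by parts, $Q\le Q^0+2r$. Suppose that $x=\gamma_1-\gamma_r\le\eta$. Since $\varrho([\gamma_r,\gamma_1])=r-1$, Lemma \ref{lem:growth} gives
\[
(r-1)/2\le Q(\gamma_1+\ii x)\le C(x/\eta)\,Q(\gamma_1+\ii\eta)\le Crx/\eta .
\]
Hence $x\ge c\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vec}]
Let $E=\sqrt{p(\zeta)}$, so that $E-e_+\sim\Delta^2$. The hypothesis reads $r/N\le N^{-2\tau}\nu^2\Delta$. For $|\sqrt s-\zeta|\le\nu/2$, \eqref{pert} gives $h<1$, $\phi'\sim\Delta$ and $\phi-\phi^0=o(\nu\Delta)$. Put $\kappa=c\nu\Delta$ with $c$ small. By Lemma \ref{lem:gap}, $\varrho((x,\infty))=k^+$ and $\varrho^0((x,\infty))=0$ whenever $|x-E|\le\kappa$.

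The function $F(x)=(\varrho-\varrho^0)((x,\infty))-k^+$ vanishes on this interval, and $|F|\le2r$ by \eqref{rank}. Moreover,
\[
2(\omega_k-\omega_k^0)=m-m^0=-\frac1N\int\frac{F(x)}{(x-z)^2}\,dx .
\]
On the line $\re z=E$ we deduce that
\begin{equation}\label{compare}
|\omega_k-\omega_k^0|\le\frac{Cr}{N(\kappa+\eta)}=o(\nu),\qquad|w-w^0|\le\frac{Cr\eta}{N(\kappa+\eta)^2}\le\frac{CN^{-2\tau}\eta}{\sqrt{\Delta^2+\eta}} .
\end{equation}
By \eqref{null}, $w\sim w^0$ on this line. At $\eta=N^{\tau/4}\sqrt{\Delta/N}$ we thus have $Q\sim N^{\tau/2}$ and $n\le(\eta/\kappa)^2Q\le CN^{-\tau}$. By Lemma \ref{lem:count}, w.h.p.\ exactly $k^+$ singular values exceed $E$. On this event, $\mathbf P_l$ is twice the upper left block of $\mathbf P(E)$.

Let $\widehat\Pi=(B-\omega_1^0I_1-\omega_2^0I_2)^{-1}$. It has positive imaginary part and $-z\widehat\Pi\to I$ at infinity, so it is the Stieltjes transform of a matrix-valued measure $\widehat\cP$ of mass $I$. We claim that on the line $\re z=E$,
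\begin{equation}\label{blocks}
\|\Pi^{(j)}\|+\|\widehat\Pi^{(j)}\|\le C/(\nu_j+w).
\end{equation}
Both norms are at most $C/w$, so we may assume $w\le c\nu_j$. Since $\omega_1^0(E)\omega_2^0(E)=\zeta^2$, formula \eqref{block} gives $\|\widehat\Pi^{(j)}(E)\|\le C/\nu_j$. Integrating $|(\omega_k^0)'|\le w^0/\eta$ with the help of \eqref{null} gives $|\omega_k^0(z)-\omega_k^0(E)|\le Cw$. Now \eqref{compare} and a Neumann series prove \eqref{blocks}.

Take $\bu=(u_i,0)$ and $\bv=(u_j,0)$. For $\eta\le1$ we have $\eta/w\le C(\Delta+w)$, so \eqref{blocks} gives
\[
\eta\,\cE_{\bu\bv}\le\frac{C(\eta/w)^{1/2}}{\sqrt N(\nu_i+\nu_j+w)}\le\frac{C(\Delta+\nu_i+\nu_j)^{1/2}}{\sqrt N(\nu_i+\nu_j)} .
\]
For $\eta\ge1$ we have $\cE_{\bu\bv}\le N^{-1/2}\eta^{-2}$. Since $\ell(E)\ge c/N$, the integral in \eqref{proj} is at most $C\log N$ times the first term of \eqref{overlap}.

It remains to evaluate $\cP((E,\infty))_{\bu\bv}$. It vanishes if $i\ne j$. For $i=j$, the resolvent identity, \eqref{compare} and \eqref{blocks} give
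\[
\big|(\cP-\widehat\cP)((E,\infty))_{\bu\bu}\big|=\frac1\pi\Big|\int_0^\infty\re(\Pi-\widehat\Pi)_{\bu\bu}\,d\eta\Big|\le\int_0^\infty\frac{Cr\,d\eta}{N(\kappa+\eta)(\nu_i+\eta)^2}\le\frac{Cr\log N}{N\nu_i^2}.
\]
For real $z>e_+$, Lemma \ref{lem:gap} gives $\widehat\Pi_{\bu\bu}=\omega_2^0/(d_i^2-s)$, where $s>\sqrt y$ solves $z^2=\phi^0(s)$ and $\omega_2^0=z/(1+y/s)$. This function is real and meromorphic there. It has a pole in $(E,\infty)$ exactly when $i\le k^+$. The corresponding mass is
\[
\omega_2^0\,\frac{dz}{ds}\Big|_{s=d_i^2}=\frac{1-y/d_i^4}{2(1+y/d_i^2)}=\frac{a_1(d_i)}2 .
\]
This proves \eqref{overlap}. For the right singular vectors, $\omega_2^0$ is replaced by $\omega_1^0=z/(1+1/s)$, and the mass is $a_2(d_i)/2$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AH} A. Aggarwal and J. Huang. Edge rigidity of Dyson Brownian motion with general initial data. arXiv:2308.04236.
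\bibitem{AEK} O. Ajanki, L. Erd\H os and T. Kr\"uger. Stability of the matrix Dyson equation and random matrices with correlations. \emph{Probab. Theory Related Fields} 173 (2019).
\bibitem{BCSH} A. Bandeira, G. Cipolloni, D. Schr\"oder and R. van Handel. Matrix concentration inequalities and free probability II. Two-sided bounds and applications. arXiv:2406.11453.
\bibitem{BDW} Z. Bao, X. Ding and K. Wang. Singular vector and singular subspace distribution for the matrix denoising model. \emph{Ann. Statist.} 49 (2021).
\bibitem{BGN} F. Benaych-Georges and R. R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. \emph{J. Multivariate Anal.} 111 (2012).
\bibitem{BKYY} A. Bloemendal, A. Knowles, H.-T. Yau and J. Yin. On the principal components of sample covariance matrices. \emph{Probab. Theory Related Fields} 164 (2016).
\bibitem{BvH} T. Brailovskaya and R. van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34 (2024).
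\bibitem{Cap} M. Capitaine. Exact separation phenomenon for the eigenvalues of large information-plus-noise type matrices. Application to spiked models. \emph{Indiana Univ. Math. J.} 63 (2014).
\bibitem{Cha} S. Chatterjee. A simple invariance theorem. arXiv:math/0508213.
\bibitem{CEH} G. Cipolloni, L. Erd\H os and J. Henheik. On a Rosenzweig--Porter-type model. arXiv:2607.02446.
\bibitem{Ding} X. Ding. High dimensional deformed rectangular matrices with applications in matrix denoising. \emph{Bernoulli} 26 (2020). arXiv:1702.06975.
\bibitem{DY} X. Ding and F. Yang. Edge statistics of large dimensional deformed rectangular matrices. arXiv:2009.00389.
\bibitem{DS} R. B. Dozier and J. W. Silverstein. Analysis of the limiting spectral distribution of large dimensional information-plus-noise type matrices. \emph{J. Multivariate Anal.} 98 (2007).
\bibitem{EHR} L. Erd\H os, J. Henheik and V. Riabov. Cusp universality for correlated random matrices. arXiv:2410.06813.
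\bibitem{HRS} J. W. Helton, R. Rashidi Far and R. Speicher. Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints. \emph{Int. Math. Res. Not.} (2007).
\bibitem{Hua} J. Huang. Mesoscopic perturbations of large random matrices. arXiv:1412.4193.
\bibitem{HL} J. Huang and B. Landon. Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. \emph{Probab. Theory Related Fields} 175 (2019).
\bibitem{LV} P. Loubaton and P. Vallet. Almost sure localization of the eigenvalues in a Gaussian information plus noise model. Application to the spiked models. \emph{Electron. J. Probab.} 16 (2011).
\bibitem{LP} A. Lytova and L. Pastur. Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. \emph{Ann. Probab.} 37 (2009).
\bibitem{Ple} \AA. Pleijel. On a theorem by P. Malliavin. \emph{Israel J. Math.} 1 (1963).
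\bibitem{Shm} Y. Shmalo. Mesoscopic rectangular spikes under subspace local laws: outlier values and singular subspaces. arXiv:2608.19594.
\bibitem{SW} P. von Soosten and S. Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24 (2019).
\end{thebibliography}

\end{document}
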